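\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\large\bf Exact statefinder bounds and a classification of trajectories for the interacting new Tsallis agegraphic dark energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine analytically the statefinder and $(\omega_D,\omega_D')$ behaviour of the interacting new Tsallis agegraphic dark energy in a flat FLRW Universe, for every Tsallis exponent $\delta>0$, coupling $b^2$ and amplitude $B$. When the cutoff is the conformal age, solutions exist only for $b^2<1/3$, and they trace one curve for each $(\delta,b^2)$. For $\delta<2$ we prove the parameter-free bounds $q^2<r<1$ at all times. The Chaplygin gas region is entered if and only if $\delta>2$, which corrects an earlier numerical conclusion. For $\delta<2$ and $b^2>0$ the equation of state thaws and then freezes, with exactly one turn, and it crosses the phantom divide either twice or never. We also obtain statefinder bounds in the presence of radiation and baryons. The lower bound on $r$ is violated by the central DESI DR2 $w_0w_a$ fits.
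\end{abstract}

\section{Introduction}

Supernova distances show that the cosmic expansion is speeding up \cite{sn}. If the cause is a dark energy (DE) with density $\rho_D$ and equation of state (EoS) parameter $\omega_D$, it may exchange energy with dark matter at some rate $Q$ \cite{review}:
\begin{equation}\label{cons}
\dot\rho_D+3H(1+\omega_D)\rho_D=-Q,\qquad \dot\rho_m+3H\rho_m=Q .
\end{equation}

Agegraphic models tie $\rho_D$ to a cosmic time scale. Cai \cite{cai} used the age of the Universe. Wei and Cai \cite{weicai} replaced it by the conformal age $\eta$, and noted that the early behaviour of $\eta$ removes one free parameter; see also \cite{init}. With the Tsallis entropy \cite{tsallis}, Abdollahi Zadeh, Sheykhi and Moradpour \cite{zadeh} obtained the new Tsallis agegraphic dark energy (NTADE), $\rho_D=B\eta^{2\delta-4}$. It contains the model of \cite{weicai} at $\delta=1$ and its Barrow version \cite{barrow} at $1\le\delta\le3/2$. Huang, Huang and Zhang \cite{huang} studied its critical points and found an accelerating attractor. The condition $b^2<1/3$, which appears below, was noted by Sun and Song \cite{sun} as the condition for a decelerating matter era. For the event horizon cutoff, the need to check that a solution of the local equations satisfies the integral definition of the cutoff was stressed recently in \cite{kumar}.

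Such models are usually compared through the statefinder pair $(r,s)$ \cite{sahni,alam} and the $\omega_D-\omega_D'$ plane \cite{cl}. Zhang et al.\ \cite{zhang} plotted statefinder trajectories for $\delta=1$ with interaction, and observed that curves with different amplitudes overlap. The non-interacting NTADE was examined in \cite{nonint}. Srivastava, Sharma and Dubey \cite{source} integrated the interacting model numerically for $\delta=0.9$ and $b^2=0,\,0.1,\,0.2,\,0.3$. They reported Chaplygin gas behaviour for the two larger couplings and freezing behaviour for all four. These studies concern selected parameter values or the neighbourhood of critical points. We know of no result that controls the diagnostics along the whole evolution.

Here we give such results for all parameters. Sec.~2 sets up the model and finds the solutions for which $\eta$ is the conformal age. Sec.~3 proves the statefinder bounds, and Sec.~4 classifies the $\omega_D-\omega_D'$ trajectories. Sec.~5 adds radiation and baryons, and Sec.~6 lists the conclusions.

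\section{The interacting NTADE model and its admissible solutions}

We set $m_p=1$ and $a=1$ today. A prime denotes $d/dN$, where $N=\ln a$. The model of \cite{zadeh,source} consists of Eq.~(\ref{cons}) and
\begin{equation}\label{model}
3H^2=\rho=\rho_m+\rho_D,\quad \rho_D=B\eta^{2\delta-4},\quad
\eta=\int_0^a\frac{da}{Ha^2},\quad Q=3b^2H(\rho_m+\rho_D).
\end{equation}
Throughout, $B>0$ and $\delta>0$, so that the entropy increases with area. We call an expanding solution \emph{admissible} if it extends back to $a=0$ with $\rho_m>0$, and $\eta$ equals the convergent integral in Eq.~(\ref{model}). For $b=0$ we also require an early matter era, $\rho_D/\rho\to0$ as $a\to0$. For $b\neq0$ this will follow automatically.

We use the constants
\begin{equation}
\nu=4-2\delta<4,\qquad \mu=\tfrac12(1-3b^2),\qquad \gamma=3(1-b^2)=2+2\mu,
\end{equation}
the variables $\Omega=\rho_D/\rho$ and $x=\eta'/\eta=1/(aH\eta)$, and the abbreviations
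\begin{equation}\label{abbr}
\begin{gathered}
u=-\frac{\rho_D'}{\rho_D}=\nu x,\qquad k=-\frac{\rho'}{\rho}=2(1+q),\qquad g=k-u,\qquad \xi=x-q,\\
h=u\Omega,\qquad D=(3-u)\Omega,\qquad G=3-u-\xi ,
\end{gathered}
\end{equation}
where $q$ is the deceleration parameter. Eqs.~(\ref{cons}) and (\ref{model}) give a planar system which does not contain $B$,
\begin{equation}\label{sys}
x'=-x\xi,\qquad \Omega'=\Omega g,\qquad q=\mu-\tfrac12D,
\end{equation}
and the EoS parameter
\begin{equation}\label{eos}
\omega_D=-1+\frac u3-\frac{b^2}{\Omega}=-1+\frac{h-3b^2}{3\Omega}.
\end{equation}
The term $3b^2/2$ in $q$ is misprinted as $3/(2b^2)$ in \cite{source}. Differentiating Eq.~(\ref{abbr}), we find
\begin{equation}\label{der}
D'=Dg+h\xi=Dk-hG,\quad \xi'=-x\xi+\tfrac12D',\quad g'=u\xi-D',\quad h'=h(g-\xi).
\end{equation}

\begin{proposition}\label{p1}
Admissible solutions exist if and only if $b^2<1/3$. For given $\delta$ and $b^2$ they all trace one orbit of Eq.~(\ref{sys}), which runs from $(x,\Omega)=(\mu,0)$ at $a=0$ to $(0,1-b^2)$ at $a=\infty$. Along it
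\begin{equation}\label{signs}
0<\Omega<1,\qquad 0<x<\mu,\qquad u<2,\qquad 0<\xi<D/2,\qquad G>0 .
\end{equation}
If $\delta\le2$, then also $g>0$.
\end{proposition}

\begin{proof}
\emph{Early times.} By Eq.~(\ref{cons}), $(a^\gamma\rho_m)'=3b^2a^\gamma\rho_D\ge0$. Hence $a^\gamma\rho_m$ has a limit $C\ge0$ as $a\to0$, and
\begin{equation}\label{volterra}
\rho_m(N)=Ce^{-\gamma N}+3b^2\int_0^\infty e^{-\gamma\tau}\rho_D(N-\tau)\,d\tau .
\end{equation}
For $b\ne0$ the integral converges, and since $\rho_D$ is monotone, $a^\gamma\rho_D\to0$. For $b=0$ the integral term is absent and this limit holds by assumption. Thus $3a^\gamma H^2\to C$, and $aH=O(a^{-\mu})$.

If $\mu\le0$, the integral $\eta=\int dN/(aH)$ diverges. If $\mu>0$, then $\eta$ is at least a positive multiple of $a^\mu$ near $a=0$. So $\rho_D=O(a^{-\kappa})$ with $\kappa=\max(\nu\mu,0)<2$. If $C$ were zero, Eq.~(\ref{volterra}) would give $\rho=O(a^{-\kappa})$, and $\eta$ would again diverge. Therefore $\mu>0$, $C>0$ and $(x,\Omega)\to(\mu,0)$.

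The point $(\mu,0)$ is a saddle of Eq.~(\ref{sys}), with eigenvalues $-\mu$ and $\lambda=\gamma-\nu\mu>0$. Exactly one branch of its unstable manifold has $\Omega>0$. Linearization shows that, on this branch,
\[
g\to\lambda,\qquad \xi=\frac{\lambda(3-\nu\mu)}{2(\lambda+\mu)}\,\Omega+O(\Omega^2)>0\qquad(a\to0).
\]

\emph{Inequalities.} The axes are invariant. On $\Omega=1$ we have $g=-3b^2$, so this line is not reached from below. While $\xi>0$, we have $x<\mu\le1/2$, hence $u<2$ and $D>0$. At a first zero of $\xi$ we would have $q=x>0$, so $g=2+2q-u>0$ and $\xi'=Dg/2>0$. This is impossible. The orbit is therefore bounded and exists for all $N$. Next, $\xi=x-\mu+D/2<D/2<3-u$, which gives $G>0$. If $\nu\ge0$, then $g'=-Dg+u(1-\Omega)\xi\ge-Dg$, so $g$ stays positive.

\emph{Existence.} Given the orbit, put $\eta=\exp\int x\,dN$, $H=1/(ax\eta)$, $\rho_D=3H^2\Omega$ and $\rho_m=3H^2(1-\Omega)$. Then $\eta\to0$ as $a\to0$. By Eq.~(\ref{sys}), the matter equation holds and $\rho_D\eta^\nu$ is constant. Translating the orbit in $N$ rescales $H$ and sets this constant equal to any given $B$.

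\emph{Late times.} The decreasing function $x$ has a limit, and so $u\to u_\infty<2$. The linear equation $(1/\Omega)'=-(\gamma-u)/\Omega+3-u$ shows that $\Omega\to(\gamma-u_\infty)/(3-u_\infty)$. Hence $q\to u_\infty/2-1<0$. It follows that $x\to0$, $q\to-1$ and $\Omega\to1-b^2$.
\end{proof}

For $\delta<2$, $\Omega$ increases strictly, so its present value fixes the present value $x_0$. The amplitude $B=3H_0^2\Omega_D^0(H_0x_0)^{-\nu}$ is then not free. The values $\delta=0.9$, $B=3$, $H_0=67$, $\Omega_D^0=0.73$ used in \cite{source} give
\[
x_0=\frac{(0.73\times67^2)^{1/2.2}}{67}\simeq0.59>\frac12 .
\]
They do not lie on an admissible solution for any coupling. In the rest of this section and in Secs.~3 and 4, solutions are admissible unless we say otherwise.

We also need the rate of approach to the final state. Put $y=k-h=\gamma-3\Omega$. Then $y'=-3\Omega g$ and $g=y-u(1-\Omega)$, so
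\[
(y/x)'=-(3\Omega-\xi)\,(y/x)+3\nu\Omega(1-\Omega).
\]
The coefficient $3\Omega-\xi$ tends to $2-3b^2>0$. Therefore $y/x\to3\nu b^2(1-b^2)/(2-3b^2)$, and
\begin{equation}\label{late}
\frac kx\to\frac{2\nu(1-b^2)}{2-3b^2},\qquad \frac gx\to\frac{\nu b^2}{2-3b^2}\qquad(a\to\infty).
\end{equation}

The behaviour of the deceleration parameter now follows from $q'=-D'/2$. For $\delta\le2$ we have $D'=Dg+h\xi>0$, so $q$ decreases strictly from $\mu$ to $-1$. For $\delta>2$ we have $h<0$, so $D'=Dk-hG>0$ whenever $k\ge0$. By Eq.~(\ref{late}), $k$ is eventually negative. Thus $q$ decreases strictly until it crosses $-1$, and it stays below $-1$ afterwards. In every case there is exactly one transition from deceleration to acceleration.

\section{Statefinder analysis for all $\delta$ and $b^2$}

The statefinder parameters are \cite{sahni,alam}
\begin{equation}\label{rs}
r=\frac{\dddot a}{aH^3}=q(2q+1)-q',\qquad s=\frac{r-1}{3(q-\frac12)} .
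\end{equation}
The $\Lambda$CDM model has $(r,s)=(1,0)$. The quintessence region is $r<1$, $s>0$, and the Chaplygin gas region is $r>1$, $s<0$. Since $q<\mu\le1/2$, the sign of $r-1$ decides between them. Using $q'=-D'/2$, $k+D=3-3b^2$ and Eq.~(\ref{der}), we get
\begin{align}
F&\equiv2(r-1)=k(k-3)+D'=-3b^2k-hG,\label{F}\\
E&\equiv2(r-q^2)=qk+D'=k(2\mu-q)-hG .\label{E}
\end{align}

\begin{theorem}\label{t1}
Let $0\le b^2<1/3$.
\begin{enumerate}
\item[(i)] If $0<\delta<2$, then at all times
\begin{equation}\label{main}
\max\{q^2,\;q(2q+1)\}<r<1 .
\end{equation}
In particular, the trajectory never leaves the quintessence region.
\item[(ii)] If $\delta=2$, then $r=1-3b^2(1+q)$.
\item[(iii)] If $\delta>2$ and $b=0$, the trajectory lies in the Chaplygin gas region. If $\delta>2$ and $b\ne0$, it passes exactly once from the quintessence region to the Chaplygin gas region, and stays there.
\item[(iv)] For every $\delta>0$ we have $r>\min\{q^2,1\}$. For $\delta\neq2$, $(r-1)/(1+q)\to-2$ as $a\to\infty$.
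\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $u$, $g$, $h$ and $k=u+g$ are positive, and $u<4x$. Eq.~(\ref{F}) gives $r<1$, and $q'<0$ gives $r>q(2q+1)$. It remains to show that $E>0$. This is clear for $q\ge0$, because $D'>0$.

Let $n=-q\ge0$, so that $u+g=2-2n\le2$. From $h=uD/(3-u)$ and $\xi>n+u/4$ we obtain
\[
\frac{D'}{D}-\frac k3>g+\frac{u(n+u/4)}{3-u}-\frac{u+g}{3}=\frac{u^2+g(24-14u)}{12(3-u)} .
\]
The numerator is positive for $u\le12/7$. For $12/7<u<2$ we have $g<2/7$, so it exceeds $(12/7)^2-8/7>0$. Hence
\begin{equation}\label{key}
D'>\tfrac13Dk\qquad\text{whenever } q\le0 .
\end{equation}

Suppose that $E$ has a first zero. There $D'=nk$, so Eq.~(\ref{key}) gives $D<3n$. Since $D=2\mu+2n$, this means
\begin{equation}\label{nbig}
n>2\mu>2x .
\end{equation}
By Eq.~(\ref{E}), $(2\mu+n)k=hG<h(3-u)=2u(\mu+n)$. Thus $k<2u$, that is, $g<u$. Using $3=3n+\frac32(u+g)$, we get
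\[
G=2n+\tfrac12(u+3g)-x<2n+7x<4(n+2x).
\]
Together with Eq.~(\ref{nbig}), this yields
\begin{equation}\label{muk}
\mu k=\frac{\mu\,hG}{2\mu+n}<\frac{hG}{4}<h(n+2x).
\end{equation}

Now write $E=qy+Dg+hx$. At the zero,
\[
q'=-\tfrac12nk,\quad y'=-3\Omega g,\quad D'=nk,\quad g'=ux-ng,\quad (hx)'=hx(g-2n-2x).
\]
We insert these in $E'$ and use $ny=Dg+hx$, $3\Omega-D=h$ and $Du=(3-u)h$:
\begin{align*}
E'&=g\left[nh+nk-\tfrac12kD\right]+hx\left[3-u-\tfrac12k+g-2n-2x\right]\\
&=g\,[\,h(n+2x)-\mu k\,]+hx\,(n-2x).
\end{align*}
Both terms are positive by Eqs.~(\ref{nbig}) and (\ref{muk}). But $E'\le0$ at a first zero, so no zero exists.

(ii) This is Eq.~(\ref{F}) with $h=0$.

(iii) Now $h<0$. Eq.~(\ref{F}) gives $F>0$ if $b=0$ or if $k\le0$. Let $b\ne0$. Then $F\to-3b^2\gamma<0$ at early times, and $F>0$ at late times. It suffices to show that $F'>0$ at every zero.

At a zero we have $k>0$ and $-hG=3b^2k$, so $D'=k(D+3b^2)=k(3-k)$. Also $G'=(u+x)\xi-D'/2$. Therefore
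\[
F'=3b^2D'-hG(g-\xi)-hG'=|h|\left[G^2+(u+x)\xi-\tfrac12k(3-k)\right].
\]
Since $q>-1$ and $x<1/2$, we have $\xi<3/2$ and $G>|u|+3/2$. The bracket exceeds $(|u|+\frac32)^2-\frac32|u|-\frac98>0$.

(iv) For $\delta<2$ the bound is contained in (i). For $\delta\ge2$ we have $h\le0$, and Eq.~(\ref{E}) gives $r>q^2$ when $k>0$. The case $k\le0$ occurs only for $\delta>2$, and then $r>1$. Finally, $G\to2$ and $h/x\to\nu(1-b^2)$ at late times. For $\nu\ne0$, Eqs.~(\ref{late}) and (\ref{F}) give $F/k\to-3b^2-(2-3b^2)=-2$.
\end{proof}

Each boundary in Eq.~(\ref{main}) is approached. For $b=0$ and $\delta\to2$, Eq.~(\ref{F}) shows that $r\to1$ uniformly in time. The trajectories start on the curve $r=q(2q+1)$ at $q=\mu$, and these points fill the arc $0<q\le1/2$. By (iv), they all reach the de Sitter point $(q,r)=(-1,1)$ tangentially to the parabola $r=q^2$.

Part (i) excludes the Chaplygin gas phase reported in \cite{source} for $\delta=0.9$. Other initial data cannot restore it as a final phase. Indeed, Eq.~(\ref{late}) holds for every orbit with $x>0$ that tends to $(0,1-b^2)$, admissible or not, and it gives $r<1$ at late times when $\delta<2$.

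The bounds can be stated directly in terms of $H(z)$. With $X=(1+z)^3$,
\begin{equation}
\frac{d^2H}{dz^2}=\frac{H\,(r-q^2)}{(1+z)^2},\qquad
\frac{d^2H^2}{dX^2}=\frac{2H^2(r-1)}{9X^2}.
\end{equation}
For $\delta<2$, therefore, $H$ is strictly convex in $z$ and $H^2$ is strictly concave in $X$. The diagnostic $Om=(H^2/H_0^2-1)/(X-1)$ \cite{om}, which was left for future study in \cite{source}, is the slope of a chord of this concave function. It decreases strictly with $z$ for all $\delta<2$ and $b^2<1/3$.

\section{Analysis of the $\omega_D-\omega_D'$ pair for all $\delta$ and $b^2$}

Following \cite{cl}, we speak of thawing when $\omega_D'>0$ and of freezing when $\omega_D'<0$. Eqs.~(\ref{sys}) and (\ref{eos}) give
\begin{equation}\label{W}
W\equiv3\Omega\,\omega_D'=3b^2g-h\xi .
\end{equation}

\begin{theorem}\label{t2}
Let $0\le b^2<1/3$.
\begin{enumerate}
\item[(i)] If $0<\delta<2$ and $b=0$, then $\omega_D$ decreases strictly from $-(1+\delta)/3$ to $-1$.
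\item[(ii)] If $0<\delta<2$ and $b\ne0$, then $\omega_D$ increases strictly from $-\infty$ to a single maximum, and then decreases strictly to $-1/(1-b^2)$.
\item[(iii)] For each $0<\delta<2$ there is a critical coupling
\begin{equation}\label{bc}
0<b_c^2\le\frac{4-2\delta}{21-6\delta}
\end{equation}
such that $\omega_D$ crosses $-1$ exactly twice if $0<b^2<b_c^2$, and stays below $-1$ if $b^2>b_c^2$.
\item[(iv)] If $\delta\ge2$, then $\omega_D<-1$ and $\omega_D'>0$ at all times, except in the $\Lambda$CDM case $\delta=2$, $b=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The limits of $\omega_D$ follow from Eq.~(\ref{eos}) and Proposition~\ref{p1}. Part (i) follows from $W=-h\xi<0$.

(ii) At early times $W\to3b^2\lambda>0$. At late times Eq.~(\ref{late}) gives
\[
\frac Wx\to-\frac{\nu(2-5b^2)}{2-3b^2}<0 .
\]
It suffices to show that $W'<0$ at every zero of $W$. Put $\epsilon=\frac12-x\in(0,\frac12)$ and $\theta=\xi/g>0$. At a zero, $D'=g(D+3b^2)=2g(\xi+\epsilon)$. Eq.~(\ref{der}) then gives $W'=-h\xi M$, where
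\begin{equation}\label{M}
M=g-\xi+\frac{\xi'}{\xi}-\frac{g'}{g}=2g+\xi-x+\epsilon\Big(2+\frac1\theta\Big)-u\theta .
\end{equation}
Let $L=g+2\xi=2+2x-u$. Since $u<4x$, we have $L>1+2\epsilon>4\epsilon$. Also
\[
3-u=L+2\epsilon,\qquad g=\frac{L}{1+2\theta},\qquad \frac1\xi=\frac1L\Big(2+\frac1\theta\Big).
\]

If $\theta<1/4$, then $g>2/3$ and $u\theta<x$, so $M>4/3-2x>0$.

For $\theta\ge1/4$ we use $W=0$, $3b^2=1-2\mu<2\epsilon$ and $D>2\xi$ to get
\[
u\theta=\frac{3b^2(3-u)}{D}<\frac{\epsilon(L+2\epsilon)}{\xi}<\frac32\,\epsilon\Big(2+\frac1\theta\Big).
\]
Moreover, $2g+\xi-x=\frac32g+\frac12L-x>\frac32g+2\epsilon$. Hence
\[
M>\frac32g+\epsilon-\frac{\epsilon}{2\theta}.
\]
This is positive for $\theta\ge1/2$. For $1/4\le\theta<1/2$ we have $g>1/2$, so $M>3/4-\epsilon>0$.

(iii) The function $h$ is positive and tends to zero at both ends of the orbit. Let $h_{\max}$ be its maximum. By Eq.~(\ref{eos}) and part (ii), there are exactly two crossings if $h_{\max}>3b^2>0$, and $\omega_D<-1$ throughout if $h_{\max}<3b^2$.

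We claim that $h_{\max}$ decreases strictly with $b^2$. Each orbit is a graph $x(\Omega)$ over $0<\Omega<1-b^2$, with $x(0)=\mu$ and $dx/d\Omega=-x\xi/(\Omega g)$. The orbit with the larger coupling starts lower. At a common point it would have smaller $q$, hence larger $\xi$ and smaller $g$, all of $\xi$ and $g$ being positive. Its slope would thus be strictly more negative, which is impossible at a first meeting point. So it stays lower, and the claim follows from $h=\nu x\Omega$.

Consequently $h_{\max}-3b^2$ is strictly decreasing, and it is positive for small $b^2$. At the maximum of $h$ we have $g=\xi$, which reads $\frac32D=\gamma-u+\mu-x$. Since $\gamma\le3$ and $x<3-u$,
\[
h_{\max}\le\frac23\,\nu x\Big(1+\frac{\mu-x}{3-u}\Big)<\frac23\,\nu\mu=\frac{\nu(1-3b^2)}{3}.
\]
The last expression is at most $3b^2$ when $b^2\ge\nu/(9+3\nu)$. This proves (iii).

(iv) Eq.~(\ref{eos}) gives $\omega_D<-1$. For $\delta=2$ we have $W=3b^2g>0$. Let $\delta>2$, so that $u,h<0$. We first show that $g>h$, which is true at early times. At a point with $g=h$ we have $3\Omega=\gamma-u$, and so
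\[
\xi<\tfrac12\Omega(3-u)<\Omega(\gamma-u)=3\Omega^2 .
\]
Eq.~(\ref{der}) gives $(g-h)'=u(\xi-3\Omega^2)>0$ there. Hence $g-h$ has no first zero.

If $g\ge0$, then $W>0$ by Eq.~(\ref{W}). If $g<0$, then $k=g+u<0$, so $\xi>1$ and $W\ge|h|(\xi-3b^2)>0$.
\end{proof}

For $\delta=0.9$, Eq.~(\ref{bc}) gives $b_c^2<0.142$. With the couplings $b^2=0.2$ and $0.3$ of \cite{source}, the admissible solution is therefore phantom at all times. Also, no admissible solution with $b\ne0$ is freezing throughout its history.

\section{Statefinder analysis with radiation and baryons}

We now add to $\rho$ uncoupled baryons, $\rho_b\propto a^{-3}$ with $\rho_b\geq0$, and radiation, $\rho_r\propto a^{-4}$. We keep $Q$, $\rho_D$ and $\eta$ as in Eq.~(\ref{model}), and write $\Omega_i=\rho_i/\rho$. A solution is now admissible if $\rho_m>0$ and $\Omega_r\to1$ as $a\to0$. The definitions (\ref{abbr}), the equations for $x'$, $\Omega'$ and $D'$, and Eq.~(\ref{volterra}) are unchanged. The relation between $q$ and $D$ becomes
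\begin{equation}\label{kS}
k=\gamma-D+S,\qquad S=3b^2\Omega_b+(1+3b^2)\Omega_r .
\end{equation}
As $a\to0$ we have $x\to1$, $q\to1$ and $\xi\to0$. We also use the identities
\begin{equation}\label{ident}
-2q'=(\ln\rho)'',\qquad 2(r-1)\rho=\rho''+3\rho' .
\end{equation}
In particular, $\Lambda$CDM with radiation has $r=1+2\Omega_r$.

\begin{theorem}\label{t3}
Let $0\le b^2<1/3$. For $b\ne0$, admissible solutions exist if and only if
\begin{equation}\label{radcond}
b^2<\frac{2\delta-1}{3}.
\end{equation}
Assume this inequality, also when $b=0$. Then every admissible solution has the following properties.
\begin{enumerate}
\item[(i)] If $\delta<2$, then $q'<0$ and $q(2q+1)<r<1+2\Omega_r$ at all times.
\item[(ii)] For every $\delta$, we have $r>q^2$ whenever $-(1-3b^2)\le q\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Eq.~(\ref{radcond}) says that $\nu<\gamma$. At early times $\rho_D$ is asymptotic to a positive multiple of $a^{-\nu}$, so the integral in Eq.~(\ref{volterra}) converges only if $\nu<\gamma$.

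Conversely, let $\nu<\gamma$. In the variables $(x,\Omega,\Omega_m,\Omega_b)$, the radiation point $(1,0,0,0)$ has eigenvalues $-1$, $4-\nu$, $4-\gamma$ and $1$. Its local unstable manifold is a graph over the three density parameters. Choose these small and positive, with $R=\rho_m/\rho_D$ large. Since $R'=3b^2-(\gamma-u)R$ and $u$ stays close to $\nu$ in the past, $R$ grows towards the past. So $\rho_m>0$, and the construction in Proposition~\ref{p1} gives an admissible solution.

(i) Here $0<\nu<\gamma\le3$. We have $\rho_D'=-u\rho_D$ and $\rho_D''=u(u+\xi)\rho_D$. As $u$ and $\xi$ are bounded in the past, Eq.~(\ref{volterra}) may be differentiated twice under the integral. It expresses $\rho$ as a positive combination of $\rho_D$, its past translates, and the powers $a^{-\gamma}$, $a^{-3}$, $a^{-4}$.

\emph{Step 1: $q'<0$ at early times.} Put $\tilde\rho=\rho-\rho_r$. Then
\[
\rho\rho''-\rho'^2=\rho_r(\tilde\rho''+8\tilde\rho'+16\tilde\rho)+O(\tilde\rho^2).
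\]
The inequality $f''+8f'+16f\ge f$ holds for $f=a^{-\gamma}$ and $f=a^{-3}$. It holds for $f=\rho_D$ at early times, because $(4-u)^2+u\xi\to(4-\nu)^2>1$. Hence it holds for $\tilde\rho$ at early times. Since $\tilde\rho/\rho_r\to0$, Eq.~(\ref{ident}) gives $q'<0$ there.

\emph{Step 2: $q'<0$ always.} We use the classical argument that sums of log-convex functions are log-convex. Suppose that $q'$ first vanishes at $N_1$. From $(\eta\xi)'=-\eta q'$ and $\eta\xi\to0$ as $a\to0$, we get $\xi>0$ on $(-\infty,N_1]$. On this interval the matrix
\[
\begin{pmatrix}f&f'\\ f'&f''\end{pmatrix}
\]
is positive definite for $f=\rho_D$, since its determinant is $u\xi\rho_D^2$. It is positive semidefinite for any power of $a$. By linearity it is positive definite for $f=\rho$ at $N_1$. This gives $q'(N_1)<0$, a contradiction.

Thus $r>q(2q+1)$, $\xi>0$ and $x<1$, and $u$ decreases from $\nu<\gamma$. Eq.~(\ref{volterra}) then gives $-\rho_m'\ge u\rho_m$, so
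\begin{equation}\label{kbound}
k\ge4\Omega_r+u(1-\Omega_r)>u .
\end{equation}

\emph{Step 3: the upper bound.} We have $\rho_D''+3\rho_D'=-uG\rho_D$, and $f''+3f'\le0$ for $f=a^{-\gamma}$ and $f=a^{-3}$. If $G>0$ at all times, it follows that $\rho''+3\rho'<4\rho_r$, which is the bound $r<1+2\Omega_r$.

At early times $G\to3-\nu>0$. At a first zero of $G$ we would still have $\rho''+3\rho'\le4\rho_r$, that is,
\[
-2q'\le k(3-k)+4\Omega_r .
\]
At that point put $d=3-u=\xi>0$ and $\ell=4-k=2(1-x)+2d$. Since $u/3<x<1$, we have $2d<\ell<8d/3$. Eq.~(\ref{kbound}) gives $\Omega_r\le1-\ell/(1+d)$. Therefore
\[
-2q'\le\ell\Big(5-\ell-\frac4{1+d}\Big)<\ell\Big(7-2(1+d)-\frac4{1+d}\Big)\le(7-4\sqrt2)\,\ell<4d .
\]
Also $u+x=3+q>2$ there. Hence $G'=(u+x)d+q'>0$, which is impossible at a first zero.

(ii) Put $n=-q\in[0,2\mu]$. Then $0\le k\le2$, so $\Omega_b$ and $\Omega_r$ do not increase, and $S'<0$. By Eq.~(\ref{kS}),
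\[
2(r-q^2)=qk-k'>D'-nk,\qquad D=2\mu+2n+S>3n .
\]
If $\delta<2$, then $g>0$ by Eq.~(\ref{kbound}). The derivation of Eq.~(\ref{key}) used only $q\le0$, $g>0$, $0<u<4x$ and $D'=Dg+h\xi$. It applies here and gives $D'>nk$.

If $\delta\ge2$, then $D>0$ and $S<1+3b^2$, so $k<4$ at all times. Thus $a^2H$ increases, and $\eta>1/(aH)$, that is, $x<1$. So $G=3-u-x-n>0$, and $D'=Dk-hG\ge nk$.
\end{proof}

The proof of (i) used only $0<\nu<\gamma\le3$ and the signs of the coefficients in Eq.~(\ref{volterra}). Part (i) therefore holds for every linear interaction $Q=3H(\alpha\rho_m+\beta\rho_D)$ with $\alpha,\beta\ge0$ and $0<\nu<3(1-\alpha)$. In this whole class, $q$ can never turn upwards.

These bounds can be compared with data without fitting the model. For conserved matter and a DE with $w=w_0+w_a(1-a)$, and with radiation neglected today,
\begin{equation}
q_0=\tfrac12+\tfrac32(1-\Omega_m^0)w_0,\qquad r_0=1+\tfrac32(1-\Omega_m^0)\,[\,3w_0(1+w_0)+w_a\,].
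\end{equation}
The central values of the DESI DR2 fits \cite{desi} give the following numbers.
\begin{center}
\begin{tabular}{lccccc}
\hline
Data & $\Omega_m^0$ & $w_0$ & $w_a$ & $q_0$ & $r_0$\\
\hline
DESI+CMB+Pantheon+ & $0.311$ & $-0.838$ & $-0.62$ & $-0.37$ & $-0.06$\\
DESI+CMB+Union3 & $0.328$ & $-0.667$ & $-1.09$ & $-0.17$ & $-0.77$\\
\hline
\end{tabular}
\end{center}
Both have $r_0<0$. By Theorem~\ref{t1}(iv), no choice of $\delta>0$, $b^2$ and $B$ in the model (\ref{model}) reproduces them. In the setting of Theorem~\ref{t3}, part (ii) gives the same conclusion for all $b^2\le0.2$. This concerns the central values of one parametrization. It is not a statistical exclusion of the model, which contains $\Lambda$CDM.

\section{Conclusions}

We have classified the diagnostic trajectories of the interacting NTADE model for all $\delta>0$, $b^2$ and $B$. The results are as follows.

\begin{itemize}
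\item In the two-fluid model, the cutoff can be the conformal age if and only if $b^2<1/3$. There is then one trajectory for each $(\delta,b^2)$, with exactly one transition from deceleration to acceleration.

\item For $\delta<2$, the statefinder satisfies $q^2<r<1$ at all times. Hence $H(z)$ is convex and $Om(z)$ is decreasing.

\item The Chaplygin gas region is entered if and only if $\delta>2$, whatever the coupling. For $\delta\neq2$, all trajectories reach the de Sitter point with slope $-2$ in the $(q,r)$ plane.

\item For $\delta<2$, any nonzero coupling produces one thawing era followed by one freezing era. The phantom divide is crossed twice below a critical coupling and never above it. For $\delta>2$ the DE is always phantom and thawing.

\item With radiation and baryons, an interacting solution requires $b^2<(2\delta-1)/3$. Under this condition and for $\delta<2$, $q$ decreases strictly and $r<1+2\Omega_r$.
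\end{itemize}

A confirmed measurement of $r_0<q_0^2$ with $q_0>-1$ would rule out the two-fluid model for all values of its parameters at once. We have not found a closed form for $b_c^2$, and we have not decided whether $r>q^2$ persists for $q<-(1-3b^2)$ when baryons and radiation are present.

\end{document}
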